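\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\Perm}{\operatorname{Perm}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NC}{\mathsf{NC}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{Defi}{Definition}

\title{Approximating the Permanent within $(1+\epsilon)^n$\\ in Deterministic Almost-Linear Time and in $\NC$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm which, for every fixed $\epsilon>0$, approximates the permanent of any nonnegative
$n$ by $n$ matrix within a factor $(1+\epsilon)^n$ in time $N^{1+o(1)}$, where $N$ is the length of the list of nonzero entries.
The algorithm can also be run in polylogarithmic time on polynomially many processors.
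Gamarnik and Katz \cite{GK} obtained this factor in polynomial time for constant degree expanders. The recent extensions to
all matrices \cite{DJ,KLM} are sequential polynomial time algorithms. The factor $\exp(O(n(\log\log n)^2/\log n))$ of \cite{KLM}
is attained here in $\NC$, and in time $N^{1+\delta}$ for any $\delta>0$.

The proof reduces the problem to correlation decay computations and to minimum cost flow problems whose number depends on
$\epsilon$ alone.
\end{abstract}

\section{Introduction}

The permanent of an $n$ by $n$ matrix $A=(a_{ij})$ is $\Perm(A)\triangleq\sum_\sigma\prod_{i}a_{i,\sigma(i)}$, the sum being over all
permutations of $1,\ldots,n$. For a nonnegative matrix it is the total weight of the perfect matchings of a bipartite graph.
Exact evaluation is $\#P$-hard \cite{Valiant}. Jerrum, Sinclair and Vigoda \cite{JSV} found a fully polynomial randomized
approximation scheme, and no deterministic counterpart is known.

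For a long time the deterministic guarantees for general matrices had the form $c^n$ with a fixed $c>1$. Linial, Samorodnitsky and
Wigderson \cite{LSW} obtained $c=e$ by matrix scaling. This was lowered to $2$ in \cite{GS}, to $\sqrt2$ in \cite{AR}, and slightly
below $\sqrt2$ in \cite{Anari,NP}. Gamarnik and Katz \cite{GK} compared the permanent with the partition function of all matchings,
which can be estimated by the correlation decay method of Bayati et al.\ \cite{BGKNT}. For $0,1$ matrices they reached the factor
$(1+\epsilon)^n$, in polynomial time when the graph is a constant degree expander and in time $\exp(O(n^{2/3}\log^3n))$ otherwise.

Two independent recent papers removed the expansion assumption and allowed arbitrary nonnegative entries. Dong and Jain \cite{DJ}
use $n^{O(\epsilon^{-2}\log^3(2/\epsilon))}$ arithmetic operations. Kudria, Luo and Majid \cite{KLM} use time
$N^{O(1)}\exp(O(\epsilon^{-1}\log^2(2/\epsilon)))$ on inputs of length $N$, which gives the factor $\exp(O(n(\log\log n)^2/\log n))$ in
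polynomial time. Both algorithms first reweight the matrix, and both find the weights by a general convex optimization method.
In \cite{KLM}, for instance, this takes polynomially many consecutive subgradient steps.

We prove two results. The first is that the factor $(1+\epsilon)^n$ can be achieved for every nonnegative matrix in deterministic
time $N^{1+o(1)}$. The exponent is optimal, since the input has to be read. To our knowledge the only guarantee previously available in
such time was the factor $e^n$, through fast matrix scaling \cite{CKL,BCK}. The second is that the same problem belongs to $\NC$. Both
results keep the dependence on $\epsilon$ of \cite{KLM}.

An approximation within any finite factor decides whether the graph has a perfect matching. Our results therefore have to rely
on, or reprove, the almost-linear time flow algorithm of \cite{BCK} and the recent $\NC$ matching algorithm of
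Chatterjee, Ghosh, Gurjar, Raj and Thierauf \cite{CGGRT}. We show that no other global computation is needed. The permanent can be
approximated by solving $(2/\epsilon)^{O(1)}$ minimum cost flow problems, with a local computation between consecutive ones.

The new ingredient is the way the weights are found. Optimizing over row and column scalings follows \cite{DJ}, and our bound on the
error of the relaxation adapts an argument of \cite{KLM}. We add a penalty which makes the objective strongly convex with respect to
relative entropy and keeps the row and column sums bounded. We then search for the \emph{row and column sums} of the optimally scaled
matrix, and never compute the scaling factors. Each step corrects these sums using local information, and a flow computation finds a
matrix having the corrected sums. The relative entropy to the optimum is linear in $n$ at the start, whatever the entries of $A$ are,
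and it contracts at a rate depending only on $\epsilon$. The iteration is a form of mirror descent \cite{NY}, in the spirit of
\cite{BBT,LFN}.

Section~\ref{section:MainResult} contains the definitions and the statements. Section~\ref{section:Bounded} describes the local
computation for graphs with bounded weighted degree. Section~\ref{section:General} treats general graphs and proves the main theorems.
Section~\ref{section:conclusions} discusses what remains open.

\section{Preliminaries and the main results}\label{section:MainResult}

The input is a nonnegative rational $n$ by $n$ matrix $A$, given as the list of its nonzero entries in binary. The total length of the
list is $N$. Let $\G=(V,E)$ be the bipartite graph with $V=V_1\cup V_2$, $|V_1|=|V_2|=n$, which has an edge for every nonzero entry, and let
$m=|E|$. We assume $m\ge n$, since otherwise $\Perm(A)=0$. Matrices supported on $E$ are identified with vectors in $\R^E$.
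All logarithms are natural unless a base is shown, and $0\log0=0$.

For $w\in\R_{\ge0}^E$ let $d_v(w)=\sum_{e\ni v}w_e$ be the \emph{weighted degree} of $v$, let $d(w)=(d_v(w))_{v\in V}$, and let
$|w|=\sum_ew_e$. The \emph{partition function} is
\begin{align*}
Z(w)=\sum_{M}w(M),\qquad w(M)\triangleq\prod_{e\in M}w_e,
\end{align*}
where $M$ ranges over all matchings of $\G$, including the empty one. Draw $M$ with probability $w(M)/Z(w)$, and let $\pi_e(w)$ be the
probability that both ends of $e$ are unmatched. Then $\pi_e(w)=\partial\log Z/\partial w_e$, and $e$ belongs to $M$ with probability
$w_e\pi_e(w)$.

\begin{Defi}
A $(1+\epsilon)^n$ approximation algorithm for the permanent either reports correctly that $\Perm(A)=0$, or returns a rational number
$\hat L$ such that
\begin{align*}
(1+\epsilon)^{-n}\le {e^{\hat L}\over\Perm(A)}\le(1+\epsilon)^n .
\end{align*}
\end{Defi}

We use the following two results. Sequential time is measured as in the first of them, on a random access machine with words of
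polylogarithmic length.

\begin{theorem}[{\cite[Theorem 1.1]{BCK}}]\label{theorem:Flow}
Consider a network with $m'$ arcs, integer demands and capacities of absolute value at most $U$, and integer costs of absolute value at
most $C$. An exact minimum cost flow can be computed deterministically in time $(m')^{1+o(1)}\log U\log C$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{CGGRT}}]\label{theorem:NCMatching}
Given a bipartite graph with polynomially bounded integer edge weights, one can decide whether it has a perfect matching, and if so find
one of maximum weight, deterministically in polylogarithmic time on polynomially many processors.
\end{theorem}

Our main results are the following. In both, $0<\epsilon\le1$ is part of the input and the implied constants are absolute.

\begin{theorem}\label{theorem:Sequential}
There is a deterministic $(1+\epsilon)^n$ approximation algorithm for the permanent of an arbitrary nonnegative matrix with running time
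\begin{align*}
N^{1+o(1)}\exp\big(O(\epsilon^{-1}\log^2(2/\epsilon))\big).
\end{align*}
\end{theorem}

For fixed $\epsilon$ the time is $N^{1+o(1)}$. This remains true for $\epsilon=(\log\log n)^3/\log n$, so a subexponential factor is
available in almost-linear time. For $\epsilon=C(\log\log n)^2/\log n$ the time is $N^{1+O(1/C)+o(1)}$.

\begin{theorem}\label{theorem:Parallel}
There is a deterministic parallel $(1+\epsilon)^n$ approximation algorithm for the permanent of an arbitrary nonnegative matrix which
runs in time $(\epsilon^{-1}\log N)^{O(1)}$ on
\begin{align*}
N^{O(1)}\exp\big(O(\epsilon^{-1}\log^2(2/\epsilon))\big)
\end{align*}
processors. In particular, the permanent can be approximated within a factor $\exp(O(n(\log\log n)^2/\log n))$ in $\NC$.
\end{theorem}

\section{Graphs with bounded weighted degree}\label{section:Bounded}

The material of this section is essentially known. The recursion is that of \cite{BGKNT}, the potential function is from \cite{SSSY}, and the
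treatment of small weights is due to \cite{KLM}. We give the proofs because we need linear work and small parallel time.

Fix $w\in\R^E_{\ge0}$. For an induced subgraph $H$ of $\G$, let $q_H(v)$ be the probability that $v$ is unmatched in the random matching of
$H$. We set $q_H(v)=0$ when $v\notin H$. Splitting the matchings according to the partner of $v\in H$ gives
\begin{align}\label{eq:recursion}
q_H(v)=\Big(1+\sum_{u}w_{uv}\,q_{H-v}(u)\Big)^{-1}.
\end{align}
Also $\pi_{uv}(w)=q_\G(u)q_{\G-u}(v)$. The signs in the next lemma go back to Heilmann and Lieb \cite{HL}, and the bound on the sum
appears in \cite{KLM}.

\begin{lemma}\label{lemma:deletion}
Let $v\in H$. The difference $q_{H-v}(u)-q_H(u)$ is nonnegative when $u$ and $v$ lie on opposite sides, and nonpositive when they lie on
the same side. Moreover
\begin{align*}
\sum_{u\in V}|q_{H-v}(u)-q_H(u)|\le1 .
\end{align*}
As a result, for every $v\in V$,
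\begin{align}\label{eq:correlation}
\sum_uw_{uv}\,q_\G(u)q_\G(v)\le1 .
\end{align}
\end{lemma}

\begin{proof}
We use induction on the number of nodes of $H$. Let $\mu_x$ be the probability that $v$ is matched to $x$. Conditioning on the partner of
$v$, we have for $u\ne v$
\begin{align*}
q_{H-v}(u)-q_H(u)=\sum_x\mu_x\big(q_{H-v}(u)-q_{H-v-x}(u)\big).
\end{align*}
Every $x$ in this sum lies on the side opposite to $v$. The induction hypothesis for $H-v$ and $x$ gives the signs. It also shows that
the terms $u\ne v$ contribute at most $\sum_x\mu_x=1-q_H(v)$ to the sum of absolute values. The term $u=v$ is nonpositive and
contributes $q_H(v)$. Finally, the signs give $\pi_{uv}(w)\ge q_\G(u)q_\G(v)$, and $\sum_uw_{uv}\pi_{uv}(w)$ is the probability that $v$ is matched.
This proves (\ref{eq:correlation}).
\end{proof}

\begin{lemma}\label{lemma:local}
Let $\Lambda\ge2$ and $0<\xi\le1/2$. Suppose that $d_v(w)\le\Lambda$ for all $v$, and that the entries of $w$ are rationals with a common
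denominator of at most $B$ bits, where $B\ge\log(2m)$. One can deterministically compute numbers $\tilde\pi_e\in[0,1]$ with
$|\tilde\pi_e-\pi_e(w)|\le\xi$ for all $e\in E$, and an estimate of $\log Z(w)$ with additive error at most $2\xi\Lambda n$. The total work is
\begin{align*}
m\,B^{O(1)}\exp\big(O(\sqrt\Lambda\log^2(\Lambda/\xi))\big),
\end{align*}
and the parallel time is $(\Lambda B\log(2/\xi))^{O(1)}$.
\end{lemma}

\begin{proof}
Let $J=\lceil(1+\sqrt\Lambda)\log(4\Lambda/\xi)\rceil$ and $\delta=\xi/(6J(J+1))$. Call $e$ \emph{heavy} if $w_e>\delta$, and \emph{light} otherwise.
For $S\subset V$ and $v\notin S$ define $a_0(v,S)=1$ and
\begin{align*}
\ell_j(v)=\sum_{u:\ uv\text{ light}}w_{uv}\,a_j(u,\emptyset),\qquad
a_{j+1}(v,S)=\Big(1+\ell_j(v)+\sum_{u\notin S:\ uv\text{ heavy}}w_{uv}\,a_j(u,S\cup\{v\})\Big)^{-1}.
\end{align*}
Each $a_{j+1}$ is rounded up to a multiple of the largest power of two not exceeding $\delta/(2+2\Lambda)$. All the values $a_j(v,S)$ and
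$q_{\G-S}(v)$ lie in $[1/(1+\Lambda),1]$.

We measure errors through $\psi(a)=\log((2-a)/a)$. On this interval $0\le\psi\le2\Lambda$ and $2\le|\psi'|\le2+2\Lambda$. Consider a map
$a=1/(1+s)$ with $s=\sum_iw_ia_i$, $\sum_iw_i\le\Lambda$ and $a_i\in(0,1]$. Then $\psi(a)=\log(1+2s)$. By the Cauchy--Schwarz inequality,
\begin{align*}
\sum_i\Big|{\partial\psi(a)\over\partial\psi(a_i)}\Big|={\sum_iw_ia_i(2-a_i)\over1+2s}\le1-{1+s^2/\Lambda\over1+2s}
\le1-{1\over1+\sqrt\Lambda}\triangleq\theta .
\end{align*}
The last step uses $(1+s^2/\Lambda)(1+\sqrt\Lambda)\ge1+\sqrt\Lambda+s^2/\sqrt\Lambda\ge1+2s$.

Let $\Delta_j(h)$ be the maximum of $|\psi(a_j(v,S))-\psi(q_{\G-S}(v))|$ over $|S|\le h$ and $v\notin S$. We pass from $a_{j+1}(v,S)$ to
$q_{\G-S}(v)$ in three steps. Undoing the rounding changes $\psi$ by at most $\delta$. Replacing every $a_j$ in the recursion by the probability
it estimates changes $\psi$ by at most $\theta\Delta_j(h+1)$. To arrive at (\ref{eq:recursion}) it remains to replace $q_\G(u)$ by
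$q_{\G-S-v}(u)$ on the light edges. By $|S|+1$ applications of Lemma~\ref{lemma:deletion} this changes $s$ by at most $\delta(h+1)$, and hence
$\psi$ by at most $2\delta(h+1)$. Thus
\begin{align*}
\Delta_{j+1}(h)\le\theta\Delta_j(h+1)+3\delta(h+1),\qquad\text{so}\qquad \Delta_J(1)\le2\Lambda\theta^J+3\delta J(J+1)\le\xi .
\end{align*}
Since $|\psi'|\ge2$, the numbers $\tilde\pi_{uv}=a_J(u,\emptyset)\,a_J(v,\{u\})$ have error at most $\xi$.

We compute the tables $a_j(\cdot,\emptyset)$ and $\ell_j(\cdot)$ in the order $j=0,1,\ldots,J$. Given the earlier tables, a value $a_j(v,S)$ is obtained
by exploring the heavy paths of length at most $j$ from $v$. A node meets at most $\Lambda/\delta=(\Lambda/\xi)^{O(1)}$ heavy edges, so there are
$\exp(O(\sqrt\Lambda\log^2(\Lambda/\xi)))$ such paths. Each table $\ell_j$ takes $O(m)$ arithmetic operations. All nodes, all edges and all branches
of the exploration can be processed in parallel. This gives the stated bounds for the numbers $\tilde\pi_e$.

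Finally, $\log Z(w)=\int_0^1\varphi(x)\,dx$, where $\varphi(x)=\sum_ew_e\pi_e(xw)$ is the derivative of $\log Z(xw)$. The zeros of the polynomial
$x\mapsto Z(xw)$ are real and negative \cite{HL}. So $\varphi$ is nonincreasing, with values in $[0,\Lambda n]$. A Riemann sum with
$\lceil1/\xi\rceil$ equally spaced points has error at most $\xi\Lambda n$. Estimating its terms as above, in parallel, adds at most $\xi\Lambda n$.
\end{proof}

\section{General graphs}\label{section:General}

This section proves Theorems~\ref{theorem:Sequential} and~\ref{theorem:Parallel}. We assume that $\Perm(A)>0$ and that every edge of $\G$ lies
in a perfect matching. The final proofs explain how to arrange this.

For $y\in\R^V$ define the scaled matrix $A^y$ by $A^y_{uv}=A_{uv}e^{y_u+y_v}$. Then $\Perm(A^y)=e^{\langle\one,y\rangle}\Perm(A)$. For $\tau>0$ and
$W\in\R^E_{\ge0}$ let $s_v(W)=\max(d_v(W)-1,0)$, and let
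\begin{align*}
g_\tau(W)&=2n\log\tau+\log Z(W/\tau^2)+\tau|W|+{1\over2}\sum_vs_v(W)^2,\\
\Psi(\tau)&=\inf_y\big(g_\tau(A^y)-\langle\one,y\rangle\big).
\end{align*}
The first two terms of $g_\tau$ add up to $\log\sum_M\tau^{2(n-|M|)}W(M)$. It follows that $g_\tau(W)$ is jointly convex in $\log\tau$ and
$(\log W_e)_{e\in E}$. For $e=uv$ put
\begin{align}\label{eq:gradient}
c_e(W)\triangleq{\partial g_\tau\over\partial W_e}=\tau^{-2}\pi_e(W/\tau^2)+\tau+s_u(W)+s_v(W),\qquad \nu_e(W)\triangleq W_e\,c_e(W).
\end{align}

\begin{lemma}\label{lemma:relaxation}
The infimum defining $\Psi(\tau)$ is attained at some $y^*$. The matrix $W^*=A^{y^*}$ satisfies $d(\nu(W^*))=\one$ and $d_v(W^*)\le2$ for all $v$.
Moreover
\begin{align*}
0\le\Psi(\tau)-\log\Perm(A)\le10\tau n .
\end{align*}
\end{lemma}

\begin{proof}
Keeping only the perfect matchings shows that the objective is at least $\log\Perm(A)+\tau|A^y|$. This gives the lower bound on $\Psi$, and it
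shows that on a sublevel set the entries of $A^y$ are bounded above. Keeping only the empty matching shows that $\langle\one,y\rangle$ is bounded
below there. Now $\langle\one,y\rangle=\sum_{e\in M}\log(A^y_e/A_e)$ for every perfect matching $M$, and every edge lies in one. So the entries of $A^y$
are also bounded away from zero. The objective depends only on $\log A^y$, which ranges over an affine subspace, and the infimum is
attained by compactness.

Setting the derivative in $y_v$ to zero gives $d_v(\nu(W^*))=1$. Write $d_v$ and $s_v$ for the values at $W^*$, and let $q_v$ be the probability that
$v$ is unmatched under the weights $W^*/\tau^2$. The first term of $c_e$ contributes $1-q_v$ to $d_v(\nu(W^*))$, so
\begin{align*}
q_v=\sum_uW^*_{uv}(\tau+s_u+s_v).
\end{align*}
In particular $d_vs_v\le1$, and therefore $d_v\le2$.

Let $p_v=q_v/\tau$, $\sigma_v=s_v/\tau$ and $z_v=\sum_uW^*_{uv}\sigma_u$, so that $p_v=d_v+z_v+d_v\sigma_v$. Since $\sigma_v>0$ only when $d_v>1$, we have
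$\sigma_v\le p_v$. Then (\ref{eq:correlation}) gives $z_v\le\sum_uW^*_{uv}p_u\le1/p_v$. Also $z_v\le p_v$, and so $z_v\le1$. Using
$\sum_vd_v\sigma_v=\sum_vz_v$ and $|V|=2n$, we obtain $\sum_vp_v\le8n$. Hence, with $W^*$ held fixed,
\begin{align*}
{\partial g_\tau(W^*)\over\partial\tau}=\sum_vp_v+|W^*|\le10n .
\end{align*}
The function $\Psi$ is finite and convex in $\log\tau$, so it has a right derivative everywhere and is continuous. Using $y^*$ as a trial point for
slightly larger values of $\tau$ shows that this derivative is at most $10n$. Thus $\Psi(\tau)\le\Psi(\tau_0)+10\tau n$ whenever $0<\tau_0<\tau$. Fix any $y$
with all $d_v(A^y)\le1$. As $\tau_0\to0$ we have $\Psi(\tau_0)\le g_{\tau_0}(A^y)-\langle\one,y\rangle\to\log\Perm(A)$, which completes the proof.
\end{proof}

We now fix the parameters. Let $k$ be the least power of two with $k\ge32/\epsilon$, and set
\begin{align*}
\tau={1\over k},\qquad\Gamma=8k^2,\qquad\beta={\tau\over\Gamma},\qquad\gamma=2^{-20}k^{-11},\qquad\eta=\gamma^2 .
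\end{align*}
Let $Q$ be the least power of two with $Q\ge(12m/\eta)^2$. Then $\beta Q$ and $\gamma Q$ are integers, and
\begin{align}\label{eq:Q}
m(1+\log4Q)/Q\le\eta/4 .
\end{align}
We write $g=g_\tau$ and $\nu^*=\nu(W^*)$. On the convex set of matrices with all weighted degrees at most $4$, (\ref{eq:gradient}) gives
\begin{align}\label{eq:Lipschitz}
\tau\le c_e(W)\le\Gamma,\qquad\text{and hence}\qquad|g(W)-g(W')|\le\Gamma\|W-W'\|_1 .
\end{align}
In particular $\tau W^*\le\nu^*\le\Gamma W^*$. Note also that $|\nu^*|=n$ and $|W^*|\le2n$.

For $F\ge0$ and $W>0$ define the relative entropy
\begin{align*}
D(F\|W)=\sum_e\Big(F_e\log{F_e\over W_e}-F_e+W_e\Big)\ge0 .
\end{align*}
We have the identity $|W|=|F|+\sum_eF_e\log(W_e/F_e)+D(F\|W)$, and $g(W)-\tau|W|$ is convex in $\log W$. Together these give
\begin{align}\label{eq:tangent}
g(W)\ge g(F)+\sum_e\nu_e(F)\log{W_e\over F_e}+\tau D(F\|W).
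\end{align}
By continuity this includes matrices $F$ with zero entries, the corresponding terms of the sum being zero.

The global step of the algorithm is the following problem. For $r\in\R^V$ let
\begin{align*}
\Phi(r)=\min\{\mathcal{E}(F):F\ge0,\ d(F)=r\},\qquad\mathcal{E}(F)\triangleq\sum_e\Big(F_e\log{F_e\over A_e}-F_e\Big).
\end{align*}
Call $r$ \emph{admissible} if this problem is feasible, $Qr$ is integral, and all $r_v\le4$. Since $W^*$ is a scaling of $A$,
\begin{align}\label{eq:key}
D(F\|W^*)=\mathcal{E}(F)-\langle d(F),y^*\rangle+|W^*| .
\end{align}
So among matrices with given weighted degrees, minimizing $\mathcal{E}$ is the same as minimizing the relative entropy to the unknown
matrix $W^*$. We solve this problem by piecewise linear approximation, a standard device \cite{HS,RZ}.

\begin{lemma}\label{lemma:flow}
Given an admissible $r$, one minimum cost flow computation yields a matrix $F\ge0$ and a rational number $\hat\Phi(r)$ such that $QF$ is integral,
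$d(F)=r$, and
\begin{align*}
\mathcal{E}(F)\le\Phi(r)+\eta n,\qquad|\hat\Phi(r)-\Phi(r)|\le\eta n .
\end{align*}
The network has $O(m\eta^{-1}\log Q)$ arcs, all directed from $V_1$ to $V_2$. Its demands, capacities and costs are integers bounded by $(Nk)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\zeta=\eta/32$ and $b=1+\zeta$. For every edge $e$ compute an integer $\alpha_e$ within distance $1$ of $\log_b(QA_e)$. Replace $e$ by parallel arcs indexed by
$j=0,1,\ldots,\lceil\log_b4Q\rceil$, where arc $j$ has capacity $\lfloor b^j\rfloor-\lfloor b^{j-1}\rfloor$ and cost $j-\alpha_e$. Give each $v\in V_1$ the supply $Qr_v$ and
each $v\in V_2$ the demand $Qr_v$.

The cheapest way to send $x=QF_e\le4Q$ units along $e$ fills the arcs in order, and the $i$-th unit then costs $\lceil\log_bi\rceil-\alpha_e$. Multiplied
by $(\log b)/Q$, the cost of these $x$ units is within $2\zeta F_e$ of
\begin{align*}
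{1\over Q}\int_0^x\log{\lceil u\rceil\over QA_e}\,du=F_e\log{F_e\over A_e}-F_e+{1\over Q}\int_0^x\log{\lceil u\rceil\over u}\,du .
\end{align*}
The last integral is nonnegative and, by Stirling's bound, at most $1+\log4Q$. Sum over the edges, and use $|F|\le4n$ and (\ref{eq:Q}). For every real
$F\ge0$ with $d(F)=r$, the rescaled cost differs from $\mathcal{E}(F)$ by at most $\eta n/2$. An optimal integral flow is also optimal among real flows.
We take $QF$ to be such a flow, and $\hat\Phi(r)$ to be its rescaled cost computed with error at most $\eta n/2$.
\end{proof}

We can now describe the algorithm. Let $T=\lceil2(\gamma\tau)^{-1}\log(1/\gamma)\rceil$, and note that $T=k^{O(1)}$.
\begin{enumerate}
\item Obtain $F^0$ from Lemma~\ref{lemma:flow} with $r=\one$.
\item For $t=0,\ldots,T-1$, with $F=F^t$:
\begin{enumerate}
\item Apply Lemma~\ref{lemma:local} with $w=k^2F$, $\Lambda=3k^2$ and $\xi=\eta/k^2$. Substitute $\tilde\pi_e$ for $\pi_e$ in (\ref{eq:gradient}) to obtain
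numbers $\tilde c_e$ with $|\tilde c_e-c_e(F)|\le\eta$.
\item Let $R_e$ be $(1-\gamma\tilde c_e)F_e$ rounded down to a multiple of $1/Q$.
\item Obtain $F^{t+1}$ from Lemma~\ref{lemma:flow} with $r=d(R)+\gamma\one$.
\end{enumerate}
\item Let $r=d(F^T)$. Use Lemma~\ref{lemma:local}, with the same $\Lambda$ and $\xi$, to compute $\hat g$ with $|\hat g-g(F^T)|\le\tau n$. Return
\begin{align*}
\hat L=\hat g-{\hat\Phi(r+\beta\one)-\hat\Phi(r)\over\beta}.
\end{align*}
\end{enumerate}

\begin{lemma}\label{lemma:contraction}
Every vector passed to Lemma~\ref{lemma:flow} is admissible, and $d_v(F^t)\le3$ for all $v$ and $t$. The numbers $D_t\triangleq D(F^t\|W^*)$ satisfy
$D_0\le\Gamma n$ and
\begin{align}\label{eq:contraction}
D_{t+1}\le(1-\gamma\tau/2)D_t+11\gamma^2\Gamma^2n .
\end{align}
\end{lemma}

\begin{proof}
The vector $\one=d(\nu^*)$ is admissible. Suppose that $F=F^t$ has all weighted degrees at most $3$. Then $s_u(F)+s_v(F)\le\tilde c_{uv}\le\Gamma$. Since
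$\gamma\Gamma\le1/2$, we have $R\ge0$, and the new vector $r$ equals $d(R+\gamma\nu^*)$. Furthermore
\begin{align*}
r_v\le d_v(F)-\gamma\,d_v(F)s_v(F)+\gamma .
\end{align*}
The right side is at most $d_v(F)$ if $d_v(F)\ge2$, and at most $2+\gamma$ otherwise. So $r$ is admissible and $r_v\le3$. The two vectors in step 3 are
$d(F^T)$ and $d(F^T+\beta\nu^*)$, which are admissible as well.

In the rest of the proof we abbreviate $D(\cdot\|W^*)$ to $D(\cdot)$. By (\ref{eq:key}) and Lemma~\ref{lemma:flow},
\begin{align*}
D_0\le D(\nu^*)+\eta n\le n\log\Gamma+n+\eta n\le\Gamma n .
\end{align*}

To prove (\ref{eq:contraction}), let $\nu=\nu(F)$ and $\tilde\nu_e=\tilde c_eF_e$. Introduce two positive matrices, used only in the analysis:
\begin{align*}
F'=F-\gamma\tilde\nu+\gamma\nu^*,\qquad F''=R+\gamma\nu^* .
\end{align*}
Since $d(F'')=d(F^{t+1})$, (\ref{eq:key}) and Lemma~\ref{lemma:flow} give $D_{t+1}\le D(F'')+\eta n$. The function $D$ is convex, so for $X>0$ and $Y\ge0$
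\begin{align}\label{eq:Dconvex}
D(X)\le D(Y)+\sum_e(X_e-Y_e)\log{X_e\over W^*_e}.
\end{align}
We have $0\le F'_e-F''_e\le1/Q$ and $F''\ge\gamma\tau W^*\ge W^*/Q$. Hence (\ref{eq:Dconvex}) and (\ref{eq:Q}) give $D(F'')\le D(F')+(m/Q)\log Q\le D(F')+\eta$.
Put $x_e=\log(F'_e/W^*_e)$ and apply (\ref{eq:Dconvex}) once more, to $F'$ and $F$. This yields
\begin{align}\label{eq:step}
D_{t+1}\le D_t+\gamma\Big(\sum_e\nu^*_ex_e-\sum_e\nu_ex_e+\sum_e(\nu_e-\tilde\nu_e)x_e\Big)+2\eta n .
\end{align}
We bound the three sums in turn.

The weighted degrees of $F'$ are at most $4$, and $\|F'-F\|_1\le\gamma(3\Gamma+1)n\le4\gamma\Gamma n$. So (\ref{eq:tangent}) at the point $W^*$, followed by
(\ref{eq:Lipschitz}), gives
\begin{align*}
\sum_e\nu^*_ex_e\le g(F')-g(W^*)\le g(F)-g(W^*)+4\gamma\Gamma^2n .
\end{align*}

Next, $F'\ge(1-\gamma\Gamma)F$, so $\log(F_e/F'_e)\le2\gamma\Gamma$. Also $|\nu|\le3\Gamma n$. By (\ref{eq:tangent}) at the point $F$,
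\begin{align*}
-\sum_e\nu_ex_e=\sum_e\nu_e\log{W^*_e\over F_e}+\sum_e\nu_e\log{F_e\over F'_e}\le g(W^*)-g(F)-\tau D_t+6\gamma\Gamma^2n .
\end{align*}

For the third sum, fix $e$ with $F_e>0$ and let $\rho=F_e/W^*_e$. Then $\rho/2\le F'_e/W^*_e\le\rho+1$. If $x_e\ge0$, then
$\rho|x_e|\le\rho\log(1+\rho)\le\rho\log\rho+1$. If $x_e<0$, then $\rho|x_e|\le\rho\log(2/\rho)\le1$. In both cases
$\rho|x_e|\le(\rho\log\rho-\rho+1)+\rho+1$. Multiplying by $W^*_e$ and summing, we obtain
\begin{align*}
\sum_e(\nu_e-\tilde\nu_e)x_e\le\eta\sum_eF_e|x_e|\le\eta\big(D_t+|F|+|W^*|\big)\le\eta(D_t+5n).
\end{align*}

When these bounds are substituted into (\ref{eq:step}), the values of $g$ cancel and we get
\begin{align*}
D_{t+1}\le(1-\gamma\tau+\gamma\eta)D_t+\big(10\gamma^2\Gamma^2+5\gamma\eta+2\eta\big)n .
\end{align*}
Since $\eta=\gamma^2\le\tau/2$ and $\Gamma^2\ge7$, this implies (\ref{eq:contraction}).
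\end{proof}

\begin{coro}\label{coro:output}
The output satisfies $|\hat L-\log\Perm(A)|\le16\tau n\le n\log(1+\epsilon)$.
\end{coro}

\begin{proof}
Write $F=F^T$ and $r=d(F)$. Iterating (\ref{eq:contraction}) gives
\begin{align*}
D_T\le\gamma\Gamma n+22\gamma\Gamma^2n/\tau\le1472\,\gamma k^5n\le\beta^2n/10 .
\end{align*}
The inequality $\rho\log\rho-\rho+1\ge(\sqrt\rho-1)^2$ and the Cauchy--Schwarz inequality give
\begin{align*}
\|F-W^*\|_1\le\sqrt{2(|F|+|W^*|)D_T}\le\beta n .
\end{align*}
By (\ref{eq:Lipschitz}), $|g(F)-g(W^*)|\le\tau n$, and so $|\hat g-g(W^*)|\le2\tau n$.

It remains to show that the difference quotient in step 3 recovers $\langle\one,y^*\rangle$. Let $K(r')$ be the minimum of $D(X\|W^*)$ over $X\ge0$ with
$d(X)=r'$. By (\ref{eq:key}),
\begin{align*}
\Phi(r+\beta\one)-\Phi(r)=\beta\langle\one,y^*\rangle+K(r+\beta\one)-K(r).
\end{align*}
Clearly $0\le K(r)\le D_T\le\beta\tau n$. Using (\ref{eq:Dconvex}), the inequality $\log x\le x-1$ and $\nu^*\le\Gamma W^*$, we also have
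\begin{align*}
0\le K(r+\beta\one)\le D(F+\beta\nu^*\|W^*)\le D_T+\beta\Gamma\,\|F+\beta\nu^*-W^*\|_1\le3\beta\tau n .
\end{align*}
So the exact difference quotient is within $3\tau n$ of $\langle\one,y^*\rangle$. Replacing $\Phi$ by $\hat\Phi$ adds at most $2\eta n/\beta\le\tau n$. Therefore $\hat L$ is within
$6\tau n$ of $g(W^*)-\langle\one,y^*\rangle=\Psi(\tau)$. Lemma~\ref{lemma:relaxation} gives the first inequality, and the second holds because
$16\tau\le\epsilon/2\le\log(1+\epsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Sequential}]
Use Theorem~\ref{theorem:Flow} to find a perfect matching $M_0$, and report zero if there is none. Direct the edges of $M_0$ from $V_2$ to $V_1$ and all
other edges from $V_1$ to $V_2$. An edge outside $M_0$ lies in a perfect matching exactly when its ends are in the same strongly connected
component. So the edges lying in no perfect matching can be deleted in linear time, and this does not change the permanent.

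Now run the algorithm above, which is correct by Corollary~\ref{coro:output}. The integers $\alpha_e$ are computed once, from the lengths and the leading
$O(\log k)$ bits of the numerators and denominators of the entries. The rest of the computation does not look at $A$.

There are $T+3=k^{O(1)}$ flow problems. By Lemma~\ref{lemma:flow} and Theorem~\ref{theorem:Flow}, each is built and solved in time $N^{1+o(1)}k^{O(1)}$.
There are $T+1$ calls to Lemma~\ref{lemma:local}, with $\Lambda=3k^2$, $\xi=k^{-O(1)}$ and $B=O(\log(mk))$. Each takes time
$m(\log N)^{O(1)}\exp(O(k\log^2k))$. Since $k=\Theta(1/\epsilon)$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:Parallel}]
We run the same algorithm. The matching $M_0$ is found by Theorem~\ref{theorem:NCMatching}, and the strongly connected components by transitive closure.

Each flow problem of Lemma~\ref{lemma:flow} becomes a matching problem as follows. Make $Qr_v$ copies of every node $v$. For every unit of capacity of
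every arc $(u,v)$, create two new nodes $u'$ and $v'$ joined by an edge of cost zero. Join $u'$ to all copies of $u$ by edges having the cost of the arc, and
join $v'$ to all copies of $v$ by edges of cost zero. The resulting graph is bipartite and has size $(Nk)^{O(1)}$. In a perfect matching, either $u'$ and
$v'$ are matched to each other and the unit is unused, or both are matched to copies and the unit is used. So perfect matchings give integral flows of the same
cost, and every integral flow arises in this way. We negate and shift the costs, and pad the graph with disjoint edges so that the weights are
polynomially bounded in its size. Theorem~\ref{theorem:NCMatching} then solves the problem in time $(\log(Nk))^{O(1)}$ on $(Nk)^{O(1)}$ processors.

By Lemma~\ref{lemma:local}, each local computation takes parallel time $(k\log N)^{O(1)}$ on $N^{O(1)}\exp(O(k\log^2k))$ processors. The remaining operations
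are sums, products, roundings and logarithms to polynomial precision, all of which are in $\NC$. As there are only $k^{O(1)}$ consecutive rounds, the
stated bounds follow. For the last assertion take $\epsilon=\min(1,(\log\log n)^2/\log n)$ for $n\ge3$. Then $k=O(\log n)$ and $k\log^2k=O(\log n)$.
\end{proof}

\section{Conclusions}\label{section:conclusions}

We showed that a $(1+\epsilon)^n$ approximation of the permanent reduces to $(2/\epsilon)^{O(1)}$ minimum cost flow problems and local computations. This
gives a deterministic algorithm for all nonnegative matrices whose running time is optimal up to a factor $N^{o(1)}$ for fixed $\epsilon$, and it places
the problem in $\NC$. We did not try to optimize the number of rounds.

The main open problem is still a deterministic fully polynomial approximation scheme, and we do not obtain one. In polynomial time our approximation
factor matches that of \cite{KLM} and does not improve on it. The only step whose cost is superpolynomial in $1/\epsilon$ is Lemma~\ref{lemma:local}. A
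deterministic version of that lemma with work polynomial in $\Lambda$ and $1/\xi$ would give such a scheme, by taking $\epsilon$ inverse polynomial in $n$.

A second question concerns general graphs. Our analysis uses bipartiteness in inequality (\ref{eq:correlation}), in the description of reweightings by
node scalings, and in the flow computations. It would be interesting to find a similar reduction from counting perfect matchings in general graphs to a
bounded number of weighted matching problems.

\begin{thebibliography}{99}

\bibitem{Anari} N.~Anari, \emph{Beyond the Bethe approximation of the permanent}, arXiv:2608.28031, 2026.

\bibitem{AR} N.~Anari and A.~Rezaei, \emph{A tight analysis of Bethe approximation for permanent}, Proc.\ 60th FOCS, 2019.

\bibitem{BBT} H.~H.~Bauschke, J.~Bolte and M.~Teboulle, \emph{A descent lemma beyond Lipschitz gradient continuity: first-order methods revisited and
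applications}, Math.\ Oper.\ Res.\ 42 (2017).

\bibitem{BGKNT} M.~Bayati, D.~Gamarnik, D.~Katz, C.~Nair and P.~Tetali, \emph{Simple deterministic approximation algorithms for counting matchings},
Proc.\ 39th STOC, 2007.

\bibitem{BCK} J.~van den Brand, L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg, S.~Sachdeva and A.~Sidford, \emph{A deterministic almost-linear
time algorithm for minimum-cost flow}, Proc.\ 64th FOCS, 2023; arXiv:2309.16629.

\bibitem{CGGRT} A.~Chatterjee, S.~Ghosh, R.~Gurjar, R.~Raj and T.~Thierauf, \emph{Bipartite matching is in NC}, ECCC Report TR26-100 (revised version), 2026.

\bibitem{CKL} L.~Chen, R.~Kyng, Y.~P.~Liu, R.~Peng, M.~Probst Gutenberg and S.~Sachdeva, \emph{Maximum flow and minimum-cost flow in almost-linear time},
Proc.\ 63rd FOCS, 2022.

\bibitem{DJ} D.~Dong and V.~Jain, \emph{A deterministic $(1+\varepsilon)^n$ approximation for the permanent of a nonnegative matrix}, arXiv:2609.11049, 2026.

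\bibitem{GK} D.~Gamarnik and D.~Katz, \emph{A deterministic approximation algorithm for computing the permanent of a $0,1$ matrix},
J.~Comput.\ System Sci.\ 76 (2010); arXiv:math/0702039.

\bibitem{GS} L.~Gurvits and A.~Samorodnitsky, \emph{Bounds on the permanent and some applications}, Proc.\ 55th FOCS, 2014.

\bibitem{HL} O.~J.~Heilmann and E.~H.~Lieb, \emph{Theory of monomer-dimer systems}, Comm.\ Math.\ Phys.\ 25 (1972).

\bibitem{HS} D.~S.~Hochbaum and J.~G.~Shanthikumar, \emph{Convex separable optimization is not much harder than linear optimization}, J.~ACM 37 (1990).

\bibitem{JSV} M.~Jerrum, A.~Sinclair and E.~Vigoda, \emph{A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries},
J.~ACM 51 (2004).

\bibitem{KLM} S.~Kudria, J.~Luo and M.~Majid, \emph{Subexponential approximation of the permanent in deterministic polynomial time}, arXiv:2609.10516, 2026.

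\bibitem{LSW} N.~Linial, A.~Samorodnitsky and A.~Wigderson, \emph{A deterministic strongly polynomial algorithm for matrix scaling and approximate permanents},
Combinatorica 20 (2000).

\bibitem{LFN} H.~Lu, R.~M.~Freund and Yu.~Nesterov, \emph{Relatively smooth convex optimization by first-order methods, and applications},
SIAM J.\ Optim.\ 28 (2018).

\bibitem{NP} I.~Narang and W.~Perkins, \emph{Structural corrections to the Bethe approximation of the permanent}, arXiv:2608.31061, 2026.

\bibitem{NY} A.~Nemirovski and D.~Yudin, \emph{Problem Complexity and Method Efficiency in Optimization}, Wiley, 1983.

\bibitem{RZ} G.~Rote and M.~Zachariasen, \emph{Matrix scaling by network flow}, Proc.\ 18th SODA, 2007.

\bibitem{SSSY} A.~Sinclair, P.~Srivastava, D.~\v{S}tefankovi\v{c} and Y.~Yin, \emph{Spatial mixing and the connective constant: optimal bounds},
Probab.\ Theory Related Fields 168 (2017).

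\bibitem{Valiant} L.~G.~Valiant, \emph{The complexity of computing the permanent}, Theoret.\ Comput.\ Sci.\ 8 (1979).

\end{thebibliography}

\end{document}
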